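\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{amsmath,amssymb,amsthm,tikz}

\title{A Short Proof of the Hardness of Minimum Convex Partition}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Hardness of Minimum Convex Partition}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{convex partition, Steiner points, NP-hardness}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
The Minimum Convex Partition problem asks to cut the convex hull of a planar point set $P$ into as few convex polygons as possible, with all vertices in $P$ and no point of $P$ inside a polygon. In the Minimum Convex Tiling problem, the vertices may lie anywhere. Grelier proved that both problems are NP-hard. We give a short proof of his theorem, with one construction for both problems and without wires or clause gadgets. From $m$ segments on a triangular grid with $N^2$ cells, we build a point set for which both optima equal $N^2+2m-\alpha$, where $\alpha$ is the largest number of pairwise disjoint segments. The lower bound comes from two applications of the pigeonhole principle.
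\end{abstract}

\section{Introduction}

\emph{Minimum Convex Partition} (MCP) became widely known as the subject of the CG Challenge 2020~\cite{CGshop}. We study it together with \emph{Minimum Convex Tiling} (MCT), its variant with Steiner points. All polygons in this paper are closed and have non-empty interior.

\begin{definition}[MCP and MCT]
\normalfont Let $P$ be a finite set of points in the plane. A \emph{convex tiling} of $P$ is a finite set of convex polygons, called \emph{tiles}, such that
\begin{itemize}
\item the tiles have pairwise disjoint interiors,
\item these interiors avoid $P$,
\item the convex hull of $P$ is the union of the tiles.
\end{itemize}
It is a \emph{convex partition} if moreover all vertices of the tiles belong to $P$. Given $P$ and an integer $k$, MCP asks whether $P$ has a convex partition with at most $k$ tiles, and MCT asks the same for convex tilings.
\end{definition}

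Collinear points are allowed. Subdividing the sides of the tiles at the points of $P$ turns a convex partition into a plane graph on $P$ without isolated vertices, which is the formulation used in~\cite{CGshop}.

\subsection{NP-hardness results}

The complexity of MCP was raised as a question by Knauer and Spillner in 2006~\cite{KS}, and that of MCT by Dumitrescu, Har-Peled and T\'oth in 2012~\cite{DHT}. Grelier answered both questions.

\begin{theorem}[Grelier~\cite{Grelier}]\label{thm:main}
MCP and MCT are NP-hard.
\end{theorem}

His proof is the only earlier one that we know of. It starts from a variant of planar $3$-SAT and assembles a polygon with holes from the wires and junctions of Lingas~\cite{Lingas}, relying on two lemmas of Lingas about their optimal tilings. It then replaces segments by rows of points, and shows by rearranging tiles that no tile of a minimum tiling crosses a row. This handles MCT, and a modified junction is needed for MCP.

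In Section~\ref{sec:hard} we prove Theorem~\ref{thm:main} by counting tiles directly. We take $m$ segments on a triangular grid and attach a thin \emph{pocket} to both ends of each. Every grid triangle needs a tile of its own. Every pocket needs a further tile, which it can share only with the other pocket of its segment. A shared tile runs along that segment, so the segments that save a tile are pairwise disjoint. We never have to determine the shape of an optimal tiling, nor to modify one. Two classical results are used without proof: the NP-hardness of independent set in planar graphs, and the construction of visibility representations of planar graphs.

Several ideas come from earlier work. Imitating a segment by a dense row of points, and then picking a tile that covers a large share of a cell, is taken from Grelier's proof. Paying twice for a segment unless its two ends are joined is the idea of his hardness proof for another problem, Covering Points with Non-Crossing Segments~\cite{Grelier}. Asano, Asano and Imai had related independent sets of segments to partitions of polygons with holes into trapezoids~\cite{AAI}. Finally, Lemma~\ref{lem:segments} is a grid version of the theorem of Kratochv\'il and Ne\v{s}et\v{r}il that independent set is NP-hard for segments in three directions~\cite{KN}. We include its proof because we need small coordinates. Our contribution is the construction with pockets and its analysis.

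\subsection{Approximation and exact algorithms}

For point sets without three collinear points, both problems have constant-factor approximations~\cite{KS,DHT}, and MCP can be solved in polynomial time if in addition the number of convex layers is bounded~\cite{FMR}. For arbitrary point sets, Grelier gave $\mathcal{O}(\log \textit{OPT})$-approximations~\cite{Grelier}. These results are independent of the hardness proof, and we do not revisit them.

\section{NP-hardness of MCP and MCT}\label{sec:hard}

Fix two unit vectors $u$ and $v$ at an angle of $120^\circ$, and write $\langle x,y\rangle$ for the point $xu+yv$. A \emph{grid line} is a line on which one of $x$, $y$ and $y-x$ is a constant integer. The grid lines cut the plane into equilateral \emph{grid triangles} of side $1$, whose sides and corners are the \emph{grid edges} and \emph{grid vertices}. A \emph{grid segment} is a segment that is a union of grid edges. Its first and last edges are its \emph{end edges}. Note that two disjoint grid segments are at distance at least $\sqrt3/2$.

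\begin{definition}
\normalfont A set $S$ of grid segments is \emph{tidy} if every segment has length at least $3$, no two segments are collinear, and no end edge of a segment meets another segment.
\end{definition}

We write $\alpha(S)$ for the largest number of pairwise disjoint segments in $S$, and $\alpha(G)$ for the independence number of a graph $G$. Deciding whether $\alpha(G)\geq k$ is NP-hard for planar graphs~\cite{GJS}. We turn a planar graph into a tidy set, and then the tidy set into a point set.

\subsection{Construction of the segments}

\begin{lemma}\label{lem:segments}
Given a planar graph $G=(V,E)$, one can compute in polynomial time a tidy set $S$ with coordinates in $\mathcal{O}(|V|^2)$ such that $\alpha(S)=\alpha(G)+|E|$.
\end{lemma}

\begin{proof}
A \emph{visibility representation} of $G$ draws the vertices as pairwise disjoint segments parallel to $u$, called \emph{bars}, and the edges as segments parallel to $v$ with pairwise disjoint relative interiors. The segment of an edge has its endpoints on the bars of its two vertices and meets no other bar. Every planar graph has such a representation with integer coordinates in $\mathcal{O}(|V|)$, and it can be computed in linear time~\cite{RT,TT}.

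Scale the representation by $10$ and extend each bar by $4$ at both ends. The bars remain disjoint. Replace the segment of each edge, say from $\langle x,a\rangle$ to $\langle x,b\rangle$ with $a<b$, by
\begin{itemize}
\item a \emph{post} from $\langle x,a-1\rangle$ to $\langle x,b-2\rangle$, and
\item a \emph{link} from $\langle x-1,b-4\rangle$ to $\langle x+4,b+1\rangle$.
\end{itemize}
The posts are pairwise disjoint, and so are the links. The post meets exactly one bar, at $\langle x,a\rangle$. The link has only two points with a coordinate divisible by $10$. At $\langle x,b-3\rangle$ it crosses its own post, and at $\langle x+3,b\rangle$ it crosses the upper bar. Thus all intersections are proper crossings at grid vertices, and the intersection graph is $G$ with every edge subdivided twice.

Replacing an edge $pq$ by a path $pp'q'q$ raises the independence number by exactly one~\cite{Poljak}. Indeed, an independent set of the old graph can be extended by $p'$ or by $q'$. Conversely, an independent set of the new graph contains at most one of $p'$ and $q'$, and neither if it contains both $p$ and $q$. Deleting at most one vertex therefore gives an independent set of the old graph. Hence our $m=|V|+2|E|$ segments have independence number $\alpha(G)+|E|$.

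To make the set tidy, scale it by $10m$ and translate the $j$-th segment by $\langle j,2j\rangle$, for $1\leq j\leq m$. Modulo $10m$, the constant of its grid line becomes $j$, $2j$ or $j$ according to its direction, so no two segments are collinear. Any two segments move by less than $2m$ relative to each other. If they were disjoint, they were at distance at least $5\sqrt3\,m$, and they stay disjoint. If they crossed, the crossing was at distance at least $10m$ from their endpoints, and it slides along each of them by less than $2m/\sin 60^\circ<3m$. So they still cross, away from their end edges.
\end{proof}

\subsection{Construction of the point set}

Let $S$ be a tidy set of $m$ segments, lying in the interior of an equilateral triangle $\Delta$ of side $N$ that is bounded by grid lines. Then $\Delta$ consists of $N^2$ grid triangles and has diameter $N$. We set
\[
K:=N^2+2m,\qquad \delta:=\frac{1}{20NK},\qquad h:=\frac{\sqrt3}{2}\,\delta .
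\]
Scaling the grid by $\delta$ gives the \emph{fine grid}, with its \emph{fine lines} and \emph{fine vertices}. Every grid line is a fine line, and consecutive parallel fine lines are at distance $h$.

For each of the three directions, choose one side of the lines of that direction. The \emph{lane} of a grid segment $s$ is the trapezoid on the chosen side of $s$ with long base $s$, base angles $60^\circ$ and height $h$. Its long base and its legs lie on grid lines. Its short base lies on the next fine line, so no fine vertex is interior to a lane. The two \emph{pockets} of a segment $s\in S$ are the lanes of its end edges. They are contained in the lane of $s$. Our point set, shown in Figure~\ref{fig:lanes}, is
\[
P:=\{\text{fine vertices in $\Delta$ that lie on a grid line or in a pocket}\}.
\]
Its convex hull is $\Delta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.25cm,0cm)},y={(-0.625cm,1.0825cm)}]
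\foreach \side in {0,1}{
\begin{scope}[shift={(5.3*\side,0)}]
\clip (2.3,0)--(2.3,2.3)--(0,2.3)--(-2.3,0)--(-2.3,-2.3)--(0,-2.3)--cycle;
\foreach \i in {-2,...,2}{
\draw[gray] (\i,-3)--(\i,3) (-3,\i)--(3,\i) (-3,\i-3)--(3,\i+3);}
\draw[fill=blue!30] (0,-2)--(0,-1)--(0.2,-1)--(0.2,-1.8)--cycle;
\draw[fill=blue!30] (0,1)--(0,2)--(0.2,2)--(0.2,1.2)--cycle;
\ifnum\side=0
\draw[fill=red!30] (-2,0)--(-1,0)--(-1,0.2)--(-1.8,0.2)--cycle;
\draw[fill=red!30] (1,0)--(2,0)--(2,0.2)--(1.2,0.2)--cycle;
\else
\draw[fill=red!30] (-2,0)--(2,0)--(2,0.2)--(-1.8,0.2)--cycle;
\fi
\foreach \i in {-2,...,2}{\foreach \j in {-12,...,12}{
\fill (\i,\j/5) circle (0.8pt);
\fill (\j/5,\i) circle (0.8pt);
\fill (\j/5,\j/5+\i) circle (0.8pt);}}
\foreach \j in {-1.6,-1.4,-1.2,1.4,1.6,1.8}{
\fill (\j,0.2) circle (0.8pt);
\fill (0.2,\j) circle (0.8pt);}
\end{scope}}
\end{tikzpicture}
\caption{The set $P$ around two crossing segments, with $\delta$ exaggerated. On the left, each of the four pockets is a tile. On the right, one lane replaces the two red pockets. The grid triangles that it passes through are trimmed but stay convex, so one tile is saved.}
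\label{fig:lanes}
\end{figure}

\subsection{Proof of correctness}

The following two bounds match, so they determine the optimum of both problems on $P$.

\begin{lemma}\label{lem:upper}
The set $P$ has a convex partition with $K-\alpha(S)$ tiles.
\end{lemma}

\begin{lemma}\label{lem:lower}
Every convex tiling of $P$ has at least $K-\alpha(S)$ tiles.
\end{lemma}

We first derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a planar graph $G=(V,E)$ and an integer $k$, take $S$ from Lemma~\ref{lem:segments} and choose $\Delta$ with $N=\mathcal{O}(|V|^2)$. Then $P$ has at most $(N/\delta+1)^2$ points and can be computed in polynomial time. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the following are equivalent: $\alpha(G)\geq k$; the set $P$ has a convex partition with at most $K-|E|-k$ tiles; the set $P$ has a convex tiling with at most $K-|E|-k$ tiles. Both problems are invariant under affine bijections, so we may output $P$ in the basis $(\delta u,\delta v)$. Its coordinates are then integers of polynomial magnitude.
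\end{proof}

The reduction shows that both problems are strongly NP-hard. Since a plane graph on $P$ serves as a certificate, MCP is NP-complete.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $I\subseteq S$ consist of $\alpha(S)$ pairwise disjoint segments. Select the lane of each segment in $I$, and both pockets of each segment not in $I$. These $2m-\alpha(S)$ lanes lie in $\Delta$ and cover all pockets. Their long bases are pairwise disjoint grid segments, because $S$ is tidy. A lane stays within distance $h$ of its long base, so the selected lanes are pairwise disjoint too.

Let $\tau\subseteq\Delta$ be a grid triangle. Three sides of a lane lie on grid lines, which do not cut $\tau$. So a selected lane that meets the interior of $\tau$ cuts off a part of $\tau$ along a single chord, contained in its short base. Let $\tau'$ be the closure of what remains of $\tau$ after all these cuts. It is an intersection of $\tau$ with half-planes, and it contains a neighbourhood of the centre of $\tau$. Hence it is a convex polygon.

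The selected lanes and the $N^2$ polygons $\tau'$ form a set of $K-\alpha(S)$ convex polygons with disjoint interiors and union $\Delta$. No point of $P$ is interior to a lane. None is interior to a polygon $\tau'$, whose interior avoids all grid lines and pockets. Finally, the chords are pairwise disjoint, so every vertex of our polygons is a grid vertex or a point where a short base meets a grid line of another direction. Such a point is a fine vertex on a grid line, and thus belongs to $P$.
\end{proof}

It remains to prove Lemma~\ref{lem:lower}. It is trivial for tilings with more than $K$ tiles, so we fix a convex tiling of $P$ with at most $K$ tiles. Call a tile \emph{thick} if it contains an open disc of radius $1/(7K)$.

\begin{lemma}\label{lem:thick}
There are at least $N^2$ thick tiles.
\end{lemma}

\begin{proof}
A convex polygon with area $A$, perimeter $p$ and inradius $r$ satisfies $A\leq rp$, as it is covered by the rectangles of height $r$ erected inwards on its sides. For each grid triangle $\tau\subseteq\Delta$, choose a tile $T$ such that $T\cap\tau$ has area at least $\sqrt3/(4K)$. Being a convex subset of $\tau$, the polygon $T\cap \tau$ has perimeter at most $3$. It therefore contains an open disc of radius $1/(7K)<\sqrt3/(12K)$.

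Suppose that the same tile $T$ is chosen for two grid triangles. The segment between the centres of the two discs meets a grid edge, at a point $z$. By convexity, $T$ contains the open disc of radius $1/(7K)>\delta$ around $z$. This disc contains a point of $P$, a contradiction.
\end{proof}

Next we choose a tile for each pocket. For $s\in S$, let $\mu_s$ be the line halfway between the two bases of the lane of $s$. Let $e$ be an end edge of $s$, and project the middle third of $e$ orthogonally onto $\mu_s$. The projection has length $1/3$, so some tile $T_e$ contains a subsegment $\sigma_e$ of it of length $1/(3K)$.

\begin{lemma}\label{lem:thin}
Every point of $T_e$ is within distance $1/(10K)$ of $\mu_s$.
\end{lemma}

\begin{proof}
Suppose that $z\in T_e$ is at distance $d>1/(10K)=2N\delta$ from $\mu_s$. Set
\[
\lambda:=\frac{h}{2d}<\frac{1}{4N}\qquad\text{and}\qquad \sigma':=(1-\lambda)\,\sigma_e+\lambda z .
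\]
The segment $\sigma'$ is parallel to $\mu_s$ at distance $h/2$, so it lies on the line through one of the two bases of the pocket of $e$. Each point of $\sigma_e$ has moved by at most $\lambda N<1/4$, whereas both bases extend beyond $\sigma_e$ by at least $1/3-\delta/2>1/4$ in either direction. So $\sigma'$ is contained in that base. Points of $P$ are spaced $\delta$ apart along the base, and $\sigma'$ has length $(1-\lambda)/(3K)>1/(4K)>\delta$. Hence the relative interior of $\sigma'$ contains a point of $P$. This point is interior to the triangle spanned by $\sigma_e$ and $z$, and thus to $T_e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
By Lemma~\ref{lem:thin}, the tile $T_e$ of an end edge $e$ of $s$ lies in the strip of width $1/(5K)$ centred on $\mu_s$. Since $1/(5K)<2/(7K)$, it is not thick.

Let $f$ be an end edge of another segment $t\in S$. Then $\sigma_f$ does not fit in this strip. Indeed, if $t$ is parallel to $s$, then $\mu_t$ is at distance at least $\sqrt3/2$ from $\mu_s$, because $s$ and $t$ are not collinear. Otherwise, the extent of $\sigma_f$ across the strip is $\sin 60^\circ/(3K)>1/(5K)$. Hence $T_e\neq T_f$.

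Let $I$ be the set of segments $s\in S$ whose two end edges have received the same tile, and denote this tile by $T_s$. We have found $2m-|I|$ distinct tiles that are not thick. With Lemma~\ref{lem:thick}, the tiling has at least $N^2+2m-|I|=K-|I|$ tiles. It suffices to show that the segments in $I$ are pairwise disjoint.

Suppose that distinct segments $s,t\in I$ meet at a point $c$. As $S$ is tidy, they are not parallel, and $c$ is a grid vertex at distance at least $1$ from their end edges. The lines $\mu_s$ and $\mu_t$ cross at a point $w$ within distance $(h/2)/\sin30^\circ=h<1$ of $c$. By convexity, $T_s$ contains the part of $\mu_s$ between the two pockets of $s$, which has $w$ in its relative interior. The same holds for $T_t$ and $\mu_t$. The tiles $T_s$ and $T_t$ are distinct, so some line weakly separates them. This line passes through $w$ and can cross neither $\mu_s$ nor $\mu_t$ there. It would have to equal both, which is impossible.
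\end{proof}

\section{Open problems}

Two questions raised by Grelier~\cite{Grelier} are not answered by our proof. The first is the complexity of MCP and MCT when no three points are collinear. Our construction needs many more points than tiles, whereas in general position the number of tiles is at least linear in the number of inner points~\cite{KS,DHT}. The second is whether MCT belongs to NP. Steiner points save no tile on our instances, so these instances say nothing about the coordinates that an optimal tiling may require.

\end{document}
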